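\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\tikzset{vtx/.style={circle,draw,fill=black!50,inner sep=1.2pt}}

\title{Vertex Deletion toward Permutation Graphs:\\
Constant-ratio Approximation and Single-exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time $74$-approximation algorithm for the weighted permutation vertex deletion problem, and a $74^k\cdot n^{O(1)}$-time algorithm for its parameterized version, whose complexity was left open by Bo\.zyk et al.\ [IPEC 2020]. Both results also hold for AT-free graphs and for posets of dimension at most two. In contrast, vertex deletion toward trapezoid graphs, a class between permutation graphs and AT-free graphs, is W[1]-hard.
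\end{abstract}

\section{Introduction}

A \emph{permutation graph} records the crossings in a family of segments drawn between two parallel lines: it has a vertex for each segment and an edge for each crossing pair. Figure~\ref{fig:example} shows an example. A graph whose edges can be oriented transitively is a \emph{comparability graph}, and $G$ is a permutation graph exactly when both $G$ and its complement are comparability graphs~\cite{ple}. Permutation graphs are also the comparability graphs of posets of dimension at most two~\cite{dm}. Their minimal forbidden induced subgraphs have been known since the work of Gallai~\cite{gallai}.

\begin{figure}[h]
\centering\small
\begin{tikzpicture}
\draw (1,.5) -- (4,.5);
\foreach \x/\l in {1/2,2/1,3/4,4/3} \node[vtx,label=above:$v_{\l}$] at (\x,.5) {};
\begin{scope}[xshift=5.5cm]
\draw[dashed] (.5,0) -- (4.5,0) (.5,1) -- (4.5,1);
\foreach \x/\l in {1/2,2/1,3/4,4/3} \draw[thick] (\x,0) -- (\l,1) node[above] {$v_{\l}$};
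\end{scope}
\end{tikzpicture}
\caption{A permutation graph and its segments.}
\label{fig:example}
\end{figure}

For a graph class $\cG$, the input of the $\cG$ \emph{vertex deletion problem} is an $n$-vertex graph $G$ and an integer $k$, and the task is to reach $\cG$ by deleting at most $k$ vertices. In the \emph{weighted version}, the vertices have nonnegative integer weights and the total deleted weight is to be minimized. For every nontrivial hereditary class, the problem is NP-hard~\cite{ly} and has no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$~\cite{lund}. The natural goals are thus a constant approximation ratio, and a running time of $f(k)\cdot n^{O(1)}$, preferably with $f(k)=2^{O(k)}$.

Both goals have been reached for interval graphs~\cite{cm,cao}, whereas the problem is W[2]-hard for perfect graphs and for weakly chordal graphs~\cite{hhjkv}. Bo\.zyk et al.~\cite{bozyk} pointed out that the parameterized complexity was unknown for permutation graphs. As a step toward it, they gave a $9^k\cdot n^{O(1)}$-time algorithm and a $9$-approximation for \emph{bipartite} permutation graphs. Ajaykrishnan and Mundhra~\cite{am}, who recently settled the case of chordal bipartite graphs, still list permutation graphs as open. We reach both goals for this class.

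\begin{theorem}\label{thm:main}
The weighted permutation vertex deletion problem has a deterministic polynomial-time $74$-approximation algorithm. The unweighted problem can be solved deterministically in time $74^k\cdot n^{O(1)}$.
\end{theorem}

A common strategy for such problems is to dispose of the small forbidden induced subgraphs and then to study how the remaining vertices attach to a long hole. It has been used for proper interval graphs~\cite{hv}, for bipartite permutation graphs~\cite{bozyk}, and, passing between a graph and its complement, for proper circular-arc graphs~\cite{cwy}. For permutation graphs, holes are not the only large forbidden subgraphs. There are six further infinite families, three of them defined by a parity condition, as well as the complements of all these graphs. Moreover, large forbidden subgraphs of different kinds can be nested in one another to any depth.

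Up to complementation, however, each large forbidden subgraph is an induced path with at most three additional vertices. Suppose that it cannot be shortened with the help of one more vertex. We show that the vertices running alongside the path then form a \emph{tube}: except near its two ends, every vertex outside the tube is adjacent to all of it or to none of it. If the inner part of the tube contains another forbidden subgraph, we move on to that one, and this descent ends after at most $n$ steps.

In the last tube, a solution either deletes one of $73$ specified vertices or disconnects the tube. In the second case, any set that disconnects the tube serves equally well, so we may take a cheapest one. Cao and Marx~\cite{cm} used an alternative of this kind, between a frame of bounded size and a minimum separator, for interval graphs. Their analysis of the separator uses chordality, which is not available here. We end with a set of at most $74$ vertices that meets an optimal solution, and both algorithms follow.

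The proof covers a larger class as well. A path \emph{avoids} a vertex $v$ if it contains neither $v$ nor a neighbor of $v$. Three vertices form an \emph{asteroidal triple} (AT) if each two of them are joined by a path avoiding the third. Graphs with no such triple are \emph{AT-free}, and they include all interval graphs and all permutation graphs~\cite{cos}.

\begin{theorem}\label{thm:more}
The two conclusions of Theorem~\ref{thm:main} also hold for
\begin{itemize}
\item deleting vertices from a graph to make it AT-free; and
\item deleting elements from a poset to make its dimension at most two.
\end{itemize}
\end{theorem}

Tractability does not extend to all classes in between. Replacing segments by trapezoids gives the \emph{trapezoid graphs}, which are AT-free and generalize both interval graphs and permutation graphs. The following is proved in the appendix.

\begin{theorem}\label{thm:hard}
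The trapezoid vertex deletion problem is W[1]-hard when parameterized by $k$.
\end{theorem}

We have kept generous margins in the proofs, and the constant $74$ is unlikely to be the best possible. It would also be interesting to obtain a constant ratio for circle graphs, or a single-exponential algorithm for comparability graphs.

\section{Preliminaries}

Graphs are finite and simple. For an induced subgraph $F$ of $G$ and a vertex $z$, we write $F+z$ for $G[V(F)\cup\{z\}]$, and $|F|$ for $|V(F)|$. A vertex is neither a neighbor nor a non-neighbor of itself. Induced cycles on four or more vertices are called \emph{holes}; those on six or more vertices contain an AT. A vertex set $M$ is a \emph{module} if each vertex outside $M$ is adjacent to all of $M$ or to none of it. A graph is \emph{prime} if its only module with two or more vertices is the whole vertex set. Paths on at least four vertices and holes on at least five vertices are prime, and complementation preserves primeness.

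In Sections 2--4, $\cG$ is either the class of permutation graphs or the class of AT-free graphs. In both cases, the graphs in $\cG$ are AT-free and can be recognized in polynomial time. In the first case, $\cG$ is closed under complementation. A \emph{solution} is a set $V_-$ with $G-V_-\in\cG$, and an \emph{obstruction} is a minimal induced subgraph not in $\cG$. If $G\notin\cG$, then greedy deletion of vertices finds an obstruction in polynomial time.

\begin{definition}
A \emph{fan} consists of an induced path $b_0b_1\cdots b_{d+1}$ with $d\ge3$, called its \emph{rim}, and \emph{hubs} $c$ and $c'$, which may coincide. The hubs are adjacent to $b_1,\ldots,b_d$, and neither $cb_{d+1}$ nor $c'b_0$ is an edge. If $c\ne c'$, then $cb_0$ and $c'b_{d+1}$ are edges, and $cc'$ may or may not be an edge.

A fan is \emph{twisted} if it has two adjacent hubs and $d$ is odd, or its hubs are equal or nonadjacent and $d$ is even. A \emph{tailed fan} is obtained from any fan by adding a vertex $s$ adjacent precisely to the hubs.
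\end{definition}

\begin{figure}[h]
\centering\small
\begin{tikzpicture}[scale=.72]
\foreach \o in {0,7,14} {
  \begin{scope}[xshift=\o cm]
  \draw (0,0) -- (2,0) (3,0) -- (5,0);
  \draw[dashed] (2,0) -- (3,0);
  \foreach \x in {2,3} \node[vtx] at (\x,0) {};
  \foreach \x/\l in {0/0,1/1,4/d,5/{d+1}} \node[vtx,label=below:$b_{\l}$] at (\x,0) {};
  \node[vtx,label=above:$s$] at (2.5,2.2) {};
  \end{scope}
}
\foreach \x in {1,...,4} \draw (2.5,1.3) -- (\x,0);
\draw (2.5,1.3) -- (2.5,2.2);
\node[vtx,label=right:{$c=c'$}] at (2.5,1.3) {};
\foreach \o in {7,14} {
  \begin{scope}[xshift=\o cm]
  \foreach \x in {0,...,4} \draw (1.8,1.3) -- (\x,0);
  \foreach \x in {1,...,5} \draw (3.2,1.3) -- (\x,0);
  \draw (1.8,1.3) -- (2.5,2.2) -- (3.2,1.3);
  \node[vtx,label=left:$c$] at (1.8,1.3) {};
  \node[vtx,label=right:$c'$] at (3.2,1.3) {};
  \end{scope}
}
\draw (15.8,1.3) -- (17.2,1.3);
\end{tikzpicture}
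\caption{The three kinds of tailed fans. Deleting $s$ leaves a fan.}
\label{fig:fans}
\end{figure}

See Figure~\ref{fig:fans}. In a tailed fan, $\{b_0,b_{d+1},s\}$ is an AT, as shown by the rim and the paths $scb_1b_0$ and $sc'b_db_{d+1}$. We need only the following parts of the known lists of forbidden subgraphs.\footnote{In the notation of~\cite{isgci}, the twisted fans belong to the families $XF_1^{2n+3}$, $XF_5^{2n+3}$, and $XF_6^{2n+2}$, and the tailed fans to $XF_2^{n+1}$, $XF_3^n$, and $XF_4^n$.}

\begin{theorem}[\cite{gallai,kohler}]\label{thm:lists}
Let $F$ be a graph on at least ten vertices.
\begin{enumerate}[i)]
\item If $F$ is a minimal non-comparability graph, then it is an odd hole, a twisted fan, the complement of a hole, or the complement of a tailed fan.
\item If $F$ is a minimal graph containing an AT, then it is a hole or a tailed fan.
\end{enumerate}
\end{theorem}

An obstruction is \emph{straight} if it is a hole, a tailed fan, or, when $\cG$ is the class of permutation graphs, a twisted fan. By Theorem~\ref{thm:lists}, if an obstruction on at least ten vertices is not straight, then $\cG$ is the class of permutation graphs and the complement of the obstruction is straight. The \emph{rim} of a hole is the hole itself.

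\begin{proposition}\label{prop:shape}
Let $H$ be an obstruction on at least ten vertices.
\begin{enumerate}[i)]
\item $H$ is prime.
\item Unless $H$ is a hole, it has a \emph{center}, i.e., a vertex that has at most two non-neighbors and is within distance two of every vertex.
\item If $H$ has an induced path $Q$ on at least six vertices, then $H$ is straight and $Q$ lies on its rim.
\end{enumerate}
\end{proposition}
\begin{proof}
i) It suffices to consider a fan, tailed or not, and here $d\ge5$. A module with two rim vertices contains the rim, hence the hubs, and hence $s$. Any module with two vertices does have two rim vertices, because it contains every vertex adjacent to exactly one of the two. Indeed, two hubs force $b_0$ and $b_{d+1}$ into it; a hub and $s$ force $b_1$ and $b_2$; a hub and $b_i$ force every $b_j$ with $1\le j\le d$ and $|i-j|\ge2$; and $s$ and $b_i$ force a rim neighbor of $b_i$.

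ii) In a fan, tailed or not, take $c$. In its complement take $b_0$: its non-neighbors are $b_1$ and possibly $c$, and both are reached through $b_{d+1}$. In the complement of a hole take any vertex.

iii) Each vertex of $Q$ has at least three non-neighbors on $Q$. So if $H$ is straight, $Q$ contains no hub, and then it lies on the rim. Otherwise the straight graph $\overline H$ contains $\overline Q$, which has minimum degree at least three. Thus $\overline H$ is not a hole, and $\overline Q$ contains a hub but none of $b_0$, $b_{d+1}$, and $s$. All edges between the hubs of $\overline Q$ and its other vertices are then present, contradicting that $Q$ is connected.
\end{proof}

Two edges $xy$ and $xz$ are \emph{linked} if $y$ and $z$ are distinct and nonadjacent. In a transitive orientation they both enter $x$ or both leave $x$, so the direction of one determines that of the other~\cite{gallai}. An oriented rim edge $b_ib_{i+1}$ is \emph{positive} if it leaves its end of even index, and \emph{negative} otherwise. In a transitive orientation, consecutive rim edges have the same sign.

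\begin{proposition}\label{prop:twist}
Consider the subgraph of a twisted fan induced by $b_0,b_1,b_d,b_{d+1}$, and the hubs. In each of its transitive orientations, $b_0b_1$ and $b_db_{d+1}$ have opposite signs. In particular, a twisted fan is not a comparability graph.
\end{proposition}
\begin{proof}
Reversing all edges if necessary, assume $b_0\to b_1$. If the hubs are equal or nonadjacent, we get in turn $c'\to b_1$, $c\to b_1$, $c\to b_d$, and $b_{d+1}\to b_d$, where $d$ is even. If they are adjacent, we get $c'\to b_1$, $c'\to b_{d+1}$, $c'\to c$, $b_0\to c$, $b_d\to c$, and $b_d\to b_{d+1}$, where $d$ is odd.
\end{proof}

\section{Long obstructions and their tubes}

We now describe how the rest of the graph attaches to a large obstruction. The obstruction need not be a smallest one; a local condition is enough.

\begin{definition}
A graph is \emph{reduced} if all its obstructions have at least ten vertices. An obstruction $F$ is \emph{long} if $|F|\ge75$, and \emph{short} otherwise. It is \emph{tight at} a vertex $z$ if $F+z$ contains no obstruction with fewer vertices than $F$, and \emph{tight} if it is tight at every vertex.
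\end{definition}

To test tightness at $z\notin V(F)$, we try all ways of deleting two vertices from $F+z$. A failed test yields a smaller obstruction. Hence a tight obstruction of a graph not in $\cG$ can be found in polynomial time.

Let $F$ be a long straight obstruction of $G$. If $F$ is a hole, we label its vertices $b_0,b_1,\ldots,b_{d+1},s$ in cyclic order. In all cases $d+3\le|F|\le d+5$, and so $d\ge70$. Let $B=\{b_1,\ldots,b_d\}$. For $b_i\in B$, set $\first(b_i)=\last(b_i)=i$. For a vertex $v\notin B$ with a neighbor in $B$, let $\first(v)$ and $\last(v)$ be the smallest and the largest index of such a neighbor. A vertex $v$ is
\begin{itemize}
\item \emph{far} if it is not in $B$ and has no neighbor in $B$;
\item \emph{narrow} if it is not far and $\last(v)-\first(v)\le2$; and
\item \emph{wide} otherwise.
\end{itemize}
Thus $s$ is far, $b_0,\ldots,b_{d+1}$ are narrow, and hubs are wide. These notions are unchanged when we reverse the rim and exchange the hubs.

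\begin{lemma}\label{lem:wide}
If a long straight obstruction $F$ is tight at a wide vertex $z$, then $z$ is adjacent to all of $b_6,\ldots,b_{d-5}$.
\end{lemma}
\begin{proof}
This is clear for hubs, so assume $z\notin V(F)$. Let $p=\first(z)$ and $q=\last(z)$; then $q\ge p+3$. If $z$ is nonadjacent to some $b_t$ with $p+2\le t\le q-2$, then $\{b_p,b_t,b_q\}$ is an AT of $G[B\cup\{z\}]$. This graph has fewer vertices than $F$, contradicting tightness. It therefore suffices to show that $p\le4$ and $q\ge d-3$. By symmetry we prove only the latter.

Suppose that $q\le d-4$, and let
\[
F_1=(F+z)-\{b_{p+1},b_{p+2}\},\qquad F_2=(F+z)-\{b_{q+2},b_{q+3}\}.
\]
By tightness, both graphs are in $\cG$. Both contain $b_0,\ldots,b_p,b_q,b_{q+1},b_d$, and $b_{d+1}$.

\emph{Case 1, $F$ is a hole.} Follow $F$ from $b_q$ through $b_{q+1},\ldots,b_d$ to the next neighbor of $z$, which is $b_p$ at the latest. Together with $z$, this path forms a hole of $F_1$ on at least seven vertices, a contradiction.

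\emph{Case 2, $F$ is a tailed fan.} If $z$ is nonadjacent to $s$, then the path $b_0\cdots b_pzb_q\cdots b_{d+1}$ avoids $s$, and $\{b_0,b_{d+1},s\}$ is an AT of $F_1$. Otherwise, the paths $b_0\cdots b_{q+1}$, $sc'b_{q+1}$, and $szb_p\cdots b_0$ show that $\{b_0,b_{q+1},s\}$ is an AT of $F_2$.

\emph{Case 3, $F$ is a twisted fan.} Now $F_1$ and $F_2$ are permutation graphs. Orient each of them transitively so that $b_0b_1$ is positive. In $F_1$, the edge $b_db_{d+1}$ is negative by Proposition~\ref{prop:twist}, and hence so is $b_qb_{q+1}$. In $F_2$, the path $b_0\cdots b_{q+1}$ is intact, and $b_qb_{q+1}$ is positive.

We obtain a contradiction by joining $b_qb_{q+1}$ to $b_0b_1$ through a sequence of edges, common to $F_1$ and $F_2$, in which consecutive edges are linked. If $z$ is nonadjacent to $b_{p-1}$, take
\[
b_qb_{q+1},\ zb_q,\ zb_p,\ b_pb_{p-1},\ \ldots,\ b_1b_0.
\]
Otherwise $p=1$ and $z$ is adjacent to $b_0$. Take
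\begin{align*}
&b_qb_{q+1},\ zb_q,\ zb_1,\ c'b_1,\ b_1b_0 &&\text{if } zc'\notin E(G),\\
&b_qb_{q+1},\ zb_q,\ zb_0,\ zc',\ c'b_d,\ c'b_1,\ b_1b_0 &&\text{if } zc'\in E(G).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $H$ be a long obstruction that is tight at $z$. Then $z$ has at most $15$ neighbors in $H$ or at most $15$ non-neighbors in $H$. If $H$ is a hole and the latter holds, then $z$ is adjacent to all vertices of $H$.
\end{corollary}
\begin{proof}
Passing to the complement if necessary, assume that $H$ is straight. If $z$ is wide, it has at most $|H|-(d-10)\le15$ non-neighbors in $H$. Otherwise it has at most $3+5$ neighbors in $H$. Under the assumptions of the second statement, $z$ is therefore wide for every labeling of the hole, and any vertex can be labeled $b_6$.
\end{proof}

The \emph{tubes} of $F$ are the sets $T_0\supseteq T_1\supseteq T_2$ given by
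\[
T_i=\{v \mid v \text{ is narrow},\ \first(v)\ge 8+12i,\ \last(v)\le d-7-12i\}.
\]
Their index ranges are $[8,d-7]$, $[20,d-19]$, and $[32,d-31]$, respectively. In the rest of this section, $G$ is reduced and $F$ is a tight long straight obstruction of $G$.

\begin{lemma}\label{lem:tube}
Let $v\in T_0$.
\begin{enumerate}[i)]
\item The vertex $v$ is adjacent to every wide vertex and to no far vertex.
\item If $u$ is a narrow neighbor of $v$, then $|\first(u)-\first(v)|\le3$ and $|\last(u)-\last(v)|\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in B$, both statements follow from Lemma~\ref{lem:wide} and the definitions. Assume $v\notin B$. Let $p=\first(v)$ and $q=\last(v)$, and let $P$ be the path $b_{p-2}\cdots b_{q+2}$, which has at most seven vertices.

A wide vertex $u$ is adjacent to all of $P$ by Lemma~\ref{lem:wide}. If it is nonadjacent to $v$, then $\{v,b_{p-2},b_{q+2}\}$ is an AT of $P+u+v$. Likewise, if a neighbor $u$ of $v$ is not on $P$ and has no neighbor on $P$, then $\{u,b_{p-2},b_{q+2}\}$ is an AT of $P+u+v$. Neither can happen in a reduced graph, and i) follows.

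Statement ii) is clear when $u\in B$, so assume $u\notin B$. We have just seen that $u$ has a neighbor on $P$. Hence $\first(y)\le\last(x)+2$ for both ways of writing $\{u,v\}=\{x,y\}$. With $i=\first(x)$, this gives $\first(y)\le i+4$, and equality requires $\last(x)=i+2$. In the case of equality, the paths $b_ixy$, $b_i\cdots b_{i+3}$, and $b_{i+3}b_{i+4}y$ make $\{b_i,b_{i+3},y\}$ an AT of a subgraph on seven vertices, which is impossible. The bound for $\last$ is symmetric.
\end{proof}

\begin{corollary}\label{cor:steps}
For $i\in\{0,1\}$, a path of narrow vertices that starts in $T_{i+1}$ and has at most four edges lies in $T_i$.
\end{corollary}

If $T_1$ contains an obstruction, we want to continue with a tight obstruction nested in $F$. Tightening brings in new vertices, and we must keep it from drifting out of the tube. For this we use a fixed vertex $w$ that remains adjacent to almost all vertices of the current obstruction.

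\begin{lemma}\label{lem:descent}
If $G[T_1]\notin\cG$, then we can find in polynomial time either a short obstruction, or a tight long obstruction of $G$ whose vertices all lie in $T_0$.
\end{lemma}
\begin{proof}
We stop as soon as we meet a short obstruction, so assume that all obstructions below are long.

We first find an obstruction $H$ of narrow vertices, and a vertex $w\in T_1$ with at most $15$ non-neighbors in $H$. Let $U=T_1\cup\{b_{d-18},b_{d-17}\}$. The graph $G[U]$ is connected, and the two added vertices form a pendant path in it. Find a tight obstruction $H$ of the graph $G[U]$. If $H$ is not a hole, let $w$ be a center of $H$.

If $H$ is a hole, it contains neither added vertex, and so $b_{d-17}$ has no neighbor on $H$. By connectivity, there are adjacent vertices $w,w'\in U\setminus V(H)$ such that $w$ has a neighbor on $H$ and $w'$ has none. Label $H$ so that a neighbor of $w$ has index $20$, and apply Lemma~\ref{lem:tube}(i) to $G[U]$ and $H$. With respect to $H$, the vertex $w'$ is far, so $w$ cannot be narrow. It is thus wide, and Lemma~\ref{lem:wide} gives the required bound. In both cases $w$ has degree greater than two in $G[U]$, and hence $w\in T_1$.

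We now fix $w$ and tighten $H$ in $G$, maintaining the following invariant, where ``narrow'' refers to $F$.
\begin{quote}
All vertices of $H$ are narrow, and $w$ has at most $16$ non-neighbors in $H$.
\end{quote}
If $H$ is not tight at $w$, replace it by a smaller obstruction in $H+w$. This preserves the invariant.

Suppose then that $H$ is tight at $w$. Since $w$ has at least $75-17$ neighbors in $H$, it has at most $15$ non-neighbors there by Corollary~\ref{cor:dichotomy}. We claim that $V(H)\subseteq T_0$. If $H$ is a hole, then $w$ is adjacent to all of it by the same corollary. Otherwise, $w$ has a common neighbor in $H$ with a center of $H$. Either way, every vertex of $H$ is within distance four of $w$ in $H+w$, and the claim follows from Corollary~\ref{cor:steps}.

If $H$ is tight in $G$, we return it. Otherwise, we find a vertex $z$ and a smaller obstruction $H'$ in $H+z$. By the minimality of $H$, the vertex $z$ is in $H'$. The set $V(H')\setminus\{z\}$ lies in $T_0$ and is not a module of the prime graph $H'$. Hence $z$ is narrow by Lemma~\ref{lem:tube}(i). As $w$ has at most $15+1$ non-neighbors in $H'$, replacing $H$ by $H'$ preserves the invariant.

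Every replacement decreases $|H|$, so there are at most $n$ of them.
\end{proof}

\section{Permutation and AT-free vertex deletion}

In the next three lemmas, $G$ is reduced, $F$ is a tight long straight obstruction, and $G[T_1]\in\cG$. The \emph{frame} of $F$ is
\[
X=V(F)\setminus\{b_{35},\ldots,b_{d-34}\},
\]
and it has at most $35+35+3=73$ vertices. A \emph{cut} is a subset of $T_2\setminus X$ that meets every $b_{32}$--$b_{d-31}$ path of $G[T_2]$. Since $d\ge70$, the set $T_2\setminus X$ is a cut. The empty set is not, because of the path $b_{32}\cdots b_{d-31}$.

\begin{lemma}\label{lem:must-cut}
If a solution $V_-$ is disjoint from $X$, then $V_-\cap T_2$ is a cut.
\end{lemma}
\begin{proof}
Otherwise, there is an induced $b_{32}$--$b_{d-31}$ path $Q$ in $G[T_2\setminus V_-]$. By the definition of $T_2$ and Lemma~\ref{lem:tube}, the inner vertices of $Q$ are adjacent to the hubs and to no other vertex of $V(F)\setminus T_2$. Substituting $Q$ for $b_{32}\cdots b_{d-31}$ in $F$ thus gives an induced subgraph $F'$ of $G-V_-$ that is again a hole, a tailed fan, or a fan, respectively. In the first two cases $F'$ contains an AT.

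In the third case, $\cG$ is the class of permutation graphs, and $G[T_1]$ has a transitive orientation. The induced paths $b_{31}b_{32}\cdots b_{d-30}$ and $b_{31}Qb_{d-30}$ of $G[T_1]$ have the same first edge and the same last edge. Directions alternate along an induced path, so their lengths have the same parity. Hence $F'$ is twisted, and it is not in $\cG$ by Proposition~\ref{prop:twist}. In all cases this contradicts $G-V_-\in\cG$.
\end{proof}

The main step is to show that all cuts are equally good. An obstruction that enters the tube can neither end inside it nor turn back, and so it has to pass through every cut.

\begin{lemma}\label{lem:crossing}
Let $C$ be a cut and $H$ an obstruction of $G-C$. No vertex of $V(H)\cap T_2$ has a narrow neighbor in $H$.
\end{lemma}
\begin{proof}
Suppose that $v\in V(H)\cap T_2$ has one. In the subgraph of $H$ induced by its narrow vertices, let $K$ be the vertex set of the component containing $v$. If $K\subseteq T_1$, then $K$ is a module of $H$ by Lemma~\ref{lem:tube}(i). Since $|K|\ge2$ and $H$ is prime, this gives $V(H)=K\subseteq T_1$, contrary to $G[T_1]\in\cG$.

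We can therefore take a shortest path $Q$ in $G[K]$ from $v$ to $K\setminus T_1$. By Corollary~\ref{cor:steps}, it has at least six vertices and lies in $T_0$. By Proposition~\ref{prop:shape}(iii), $H$ is straight and $Q$ lies on its rim. In the rest of the proof, ``rim'' and ``hub'' refer to $H$, while all other notation refers to $F$.

Our first claim is that no rim vertex is wide and that the rim has no end in $T_0$. A wide vertex is adjacent to all of $Q$, so it cannot be on the rim. Suppose that the rim has ends, i.e., $H$ is not a hole. Each hub is adjacent to the second and the fifth vertices of $Q$. It is not far, by Lemma~\ref{lem:tube}(i). It is not narrow either, as it would then belong to $K$ and provide a shortcut for $Q$. So the hubs are wide, hence adjacent to all of $T_0$. Each end of the rim is nonadjacent to a hub, and the claim follows.

Let $R$ be the maximal subpath of the rim that contains $v$ and lies in $T_1$, and let $x$ and $y$ be its ends. It is an induced path, since the rim is not contained in $T_1$. By the first claim and Lemma~\ref{lem:tube}(i), each of $x$ and $y$ has a narrow neighbor outside $T_1$. Lemma~\ref{lem:tube}(ii) now gives
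\[
\first(u)\le22\quad\text{or}\quad\last(u)\ge d-21\qquad\text{for each }u\in\{x,y\}.
\]
In particular, $v$ is distinct from and nonadjacent to both $x$ and $y$.

Our second claim is that $x$ and $y$ do not satisfy the same inequality. Suppose that $\first(x)\le22$ and $\first(y)\le22$. Then $\{x,y,b_{20},b_{21},b_{22}\}$ contains an $x$--$y$ path, and this path avoids $v$ by Lemma~\ref{lem:tube}(ii). The $x$--$v$ subpath of $R$ avoids $y$, and the $v$--$y$ subpath avoids $x$. Thus $\{x,y,v\}$ is an AT of $G[T_1]$, a contradiction. The other inequality is symmetric.

We may hence assume $\first(x)\le22$ and $\last(y)\ge d-21$. Traverse $R$ from $x$. Let $y'$ be the first vertex with $\last(y')\ge d-30$, and let $x'$ be the last vertex before $y'$ with $\first(x')\le31$. Since $\last(x')\le33$ and $d-30\ge40$, these two vertices are nonadjacent. The vertices strictly between them form a nonempty path in $T_2$. By Lemma~\ref{lem:tube}(ii), its first vertex is in or adjacent to $\{b_{32},b_{33},b_{34}\}$, and its last vertex is in or adjacent to $\{b_{d-33},b_{d-32},b_{d-31}\}$. These six vertices belong to $X$, hence not to $C$. So $b_{32}$ and $b_{d-31}$ are connected in $G[T_2\setminus C]$, contradicting that $C$ is a cut.
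\end{proof}

\begin{lemma}\label{lem:exchange}
If $V_-$ is a solution disjoint from $X$ and $C$ is a cut, then $(V_-\setminus T_2)\cup C$ is a solution.
\end{lemma}
\begin{proof}
Suppose that an obstruction $H$ is disjoint from $(V_-\setminus T_2)\cup C$. It meets $V_-$, and so it meets $T_2$. By Lemmas~\ref{lem:tube}(i) and~\ref{lem:crossing}, the neighbors in $H$ of any vertex of $V(H)\cap T_2$ are precisely the wide vertices of $H$. Two vertices of $V(H)\cap T_2$ would therefore form a module of $H$, so this set consists of a single vertex $v$.

All narrow neighbors of $b_{34}$ lie in $T_2$, because their values of $\first$ and $\last$ are between $32$ and $36$. Thus the neighbors of $b_{34}$ in $H-v$ are also precisely the wide vertices of $H$. It follows that $(H-v)+b_{34}$ is isomorphic to $H$. Since $b_{34}\in X$, this obstruction is disjoint from $V_-$, a contradiction.
\end{proof}

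Given vertex weights, we call a vertex set \emph{safe} if it meets some solution of minimum weight. The procedure in Figure~\ref{fig:alg} finds a safe set of bounded size.

\begin{figure}[h]
\centering
\begin{minipage}{.88\textwidth}
\hrule\medskip
\emph{Whenever a short obstruction is found, return its vertex set.}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item search for an obstruction on at most nine vertices;
\item $F\leftarrow$ a tight obstruction of $G$;
\item \textbf{if} $F$ is not straight \textbf{then} replace $G$ and $F$ by their complements;
\item \textbf{if} $G[T_1]\notin\cG$ \textbf{then}\\
\hspace*{1.5em}$F\leftarrow$ the obstruction given by Lemma~\ref{lem:descent}; \textbf{go to} step 3;
\item $C\leftarrow$ a cut of minimum weight;
\item \textbf{return} the frame $X$ together with one vertex of $C$.
\end{enumerate}
\hrule
\end{minipage}
\caption{Finding a safe set in a graph $G\notin\cG$.}
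\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:safe}
Given a vertex-weighted graph $G\notin\cG$, we can find a safe set of at most $74$ vertices in polynomial time.
\end{theorem}
\begin{proof}
We run the procedure in Figure~\ref{fig:alg}. A short obstruction meets every solution, so assume that none is found. Then $G$ is reduced. Step~3 takes a complement only when $\cG$ is the class of permutation graphs, and this preserves solutions, reducedness, and tightness. Hence $F$ is tight, long, and straight whenever step~4 is reached. At step~5 we also have $G[T_1]\in\cG$.

Let $V_-$ be a solution of minimum weight. If it meets $X$, the returned set is safe. Otherwise $V_-\cap T_2$ is a cut by Lemma~\ref{lem:must-cut}, and it weighs at least as much as $C$. By Lemma~\ref{lem:exchange}, $(V_-\setminus T_2)\cup C$ is then a solution of minimum weight, and it contains the chosen vertex of the nonempty set $C$.

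Each step takes polynomial time; step~5 is a maximum-flow computation. To bound the number of rounds, let $\mu(F)$ count the vertices outside $F$ that are adjacent to all of $F$ or to none of it. Complementation does not change this number. Suppose that step~4 replaces $F$ by $H$, so $V(H)\subseteq T_0$. A vertex counted by $\mu(F)$ is wide or far, and it is counted by $\mu(H)$ by Lemma~\ref{lem:tube}(i). The vertex $b_0$ of $F$ is not counted by $\mu(F)$. It is outside $T_0$ and has no neighbor there by Lemma~\ref{lem:tube}(ii), so it is counted by $\mu(H)$. Thus $\mu(H)>\mu(F)$, and there are at most $n$ rounds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:more}]
For the parameterized problem, we answer ``yes'' if $G\in\cG$, and ``no'' if $G\notin\cG$ and $k=0$. Otherwise we find a safe set $Y$ for unit weights. Then $(G,k)$ is a yes-instance if and only if $(G-v,k-1)$ is one for some $v\in Y$. The search tree has depth at most $k$ and at most $74$ branches at each node, so the running time is $74^k\cdot n^{O(1)}$.

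For the weighted problem, we reduce weights as in the local-ratio method~\cite{be}. Start with $V_-=\emptyset$, and repeat the following while $G\notin\cG$. If a vertex has weight zero, delete it from $G$ and add it to $V_-$. Otherwise, find a safe set $Y$ for the current weights, let $\varepsilon$ be the least weight in $Y$, and subtract $\varepsilon$ from the weight of each vertex of $Y$. Each subtraction is followed by a deletion, so we obtain a solution within $2n$ rounds.

Since $Y$ is safe, a subtraction decreases the optimum by at least $\varepsilon$. A deletion does not increase the optimum. Hence the sum $\sigma$ of all the values $\varepsilon$ is at most the original optimum. The total weight subtracted is at most $74\sigma$, and every vertex of $V_-$ has lost all its weight. The original weight of $V_-$ is therefore at most $74\sigma$.

This settles both choices of $\cG$. Finally, a poset has dimension at most two if and only if its comparability graph is a permutation graph~\cite{dm,ple}. Deleting an element of the poset amounts to deleting the corresponding vertex of this graph.
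\end{proof}

\appendix
\section*{Appendix: Hardness of vertex deletion to trapezoid graphs}

A trapezoid representation gives each vertex a closed interval on each of two lines. Two vertices are nonadjacent exactly when one of them is strictly to the left of the other on both lines. Trapezoid graphs are weakly chordal~\cite{ck}; in particular, they contain no induced complement of a hole on six or more vertices.

The left and right sides of a trapezoid can take part in unrelated obstructions, so one deletion can contribute to two different cuts. Coupling cuts in pairs is a known source of hardness~\cite{mr}. We reduce from the W[1]-hard multicolored clique problem~\cite{fhrv}: given a graph with vertex classes $V_1,\ldots,V_h$, where $h\ge2$, decide whether some clique meets every class.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By repeatedly deleting vertices, we may assume that every vertex has a neighbor in every other class; if nothing remains, the answer is ``no.'' By taking three disjoint copies of the graph, we may also assume $|V_i|\ge3$ for all $i$. Let $E_{ij}$ be the set of edges between $V_i$ and $V_j$. We form the following disjoint auxiliary cycles, whose vertices we call \emph{nodes}:
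\begin{itemize}
\item for each $i$, a \emph{lower} cycle $Z_i$ with edges indexed by $V_i$;
\item for each unordered pair $i\neq j$, a \emph{lower} cycle $Z_{\{i,j\}}$ with edges indexed by $E_{ij}$; and
\item for each ordered pair $i\neq j$, an \emph{upper} cycle $Z_{(i,j)}$ with edges indexed by $E_{ij}$, where those with the same end in $V_i$ are consecutive.
\end{itemize}
Next we create \emph{tokens}, each owning a path on one lower cycle and a path on one upper cycle. For each ordered pair $(i,j)$, we have
\begin{itemize}
\item for each $v\in V_i$, a token $(v,i,j)$, which owns the edge $v$ of $Z_i$ and the edges of $Z_{(i,j)}$ whose index is incident to $v$; and
\item for each $e\in E_{ij}$, a token $(e,i,j)$, which owns the edge $e$ of $Z_{\{i,j\}}$ and the edge $e$ of $Z_{(i,j)}$.
\end{itemize}
A set of tokens \emph{frees} an edge of a cycle if it contains all owners of that edge. Let $k=2h(h-1)$.

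We first show that a multicolored clique exists if and only if some set of at most $k$ tokens frees an edge of every cycle. Given a clique $\{v_1,\ldots,v_h\}$ with $v_i\in V_i$, take all the tokens $(v_i,i,j)$ and $(v_iv_j,i,j)$. Conversely, each token lies on exactly one of the $h(h-1)$ upper cycles, and each edge of an upper cycle has two owners. So on $Z_{(i,j)}$ the set has exactly two tokens, $(e_{ij},i,j)$ and $(v_{ij},i,j)$, where $v_{ij}$ is the end of $e_{ij}$ in $V_i$. Freeing an edge of $Z_{\{i,j\}}$ forces $e_{ij}=e_{ji}$. Freeing an edge of $Z_i$ forces $v_{ij}$ to be the same vertex $v_i$ for all $j$. Then $\{v_1,\ldots,v_h\}$ is a clique.

We now construct a graph $G$. Number the lower cycles $1,2,\ldots$, and do the same for the upper cycles. The vertices of $G$ are the tokens and $k+1$ copies of each node. The tokens, the copies of lower nodes, and the copies of upper nodes form three cliques, with no edge between the last two. Consider a token $t$ and a node $p$ of the $a$th lower cycle, and let the lower path of $t$ be on the $a'$th lower cycle. The copies of $p$ are \emph{nonadjacent} to $t$ exactly when $a<a'$, or $a=a'$ and $p$ is on that path. The same rule is used for upper nodes and upper paths. It remains to show that $(G,k)$ is a yes-instance if and only if at most $k$ tokens can free an edge of every cycle.

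Suppose that $G-V_-$ is a trapezoid graph with $|V_-|\le k$, but the tokens in $V_-$ free no edge of some cycle $Z$. Take a minimal set of remaining tokens whose paths cover the edges of $Z$. Any two paths on $Z$ are nested or edge-disjoint, and no two cover $Z$. The chosen paths thus partition the edges of $Z$ into $r\ge3$ parts. These $r$ tokens, together with one remaining copy of each of the $r$ nodes where their paths meet, induce the complement of a hole on $2r$ vertices. This is impossible.

Conversely, delete a set of tokens that frees an edge of every cycle. Open each cycle at such an edge, and number its nodes $1,2,\ldots$ along the resulting path. The path of each remaining token becomes an interval of integers. Let $N$ exceed the length of every cycle. For each copy of node $x$ of the $a$th lower cycle, use the intervals
\[
[0,\ aN+x]\quad\text{and}\quad[0,\ aN-x]
\]
on the first and the second line, respectively. For a token whose lower path is $[\ell,r]$ on the $a'$th lower cycle, use the left endpoints
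\[
a'N+r+\tfrac12\quad\text{and}\quad a'N-\ell+\tfrac12.
\]
The node is to the left of the token on both lines exactly when $a<a'$, or $a=a'$ and $\ell\le x\le r$, as required.

Apply the same formulas to the upper cycles, followed by the reflection $\xi\mapsto M-\xi$, where $M$ is more than twice every value given by the formulas on either side. This defines the intervals of the upper nodes and the right endpoints of the tokens. The intervals of lower nodes, tokens, and upper nodes contain $0$, $M/2$, and $M$, respectively, and those of nodes do not contain $M/2$. We have thus obtained a trapezoid representation of the remaining graph.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{am} Ajaykrishnan E S and A. Mundhra. Chordal bipartite vertex deletion is fixed parameter tractable. arXiv:2612.36408, 2026.
\bibitem{be} R. Bar-Yehuda and S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. \emph{Annals of Discrete Mathematics}, 25:27--46, 1985.
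\bibitem{bozyk} \L. Bo\.zyk, J. Derbisz, T. Krawczyk, J. Novotn\'a, and K. Okrasa. Vertex deletion into bipartite permutation graphs. In \emph{IPEC 2020}, LIPIcs 180, 5:1--5:16. arXiv:2010.11440.
\bibitem{cao} Y. Cao. Linear recognition of almost interval graphs. In \emph{SODA 2016}, 1096--1115.
\bibitem{cm} Y. Cao and D. Marx. Interval deletion is fixed-parameter tractable. \emph{ACM Transactions on Algorithms}, 11(3):21, 2015.
\bibitem{cwy} Y. Cao, J. Wang, and H. Yuan. Modification problems toward proper (Helly) circular-arc graphs. arXiv:2202.00854, 2022.
\bibitem{ck} D. G. Corneil and P. A. Kamula. Extensions of permutation and interval graphs. \emph{Congressus Numerantium}, 58:267--275, 1987.
\bibitem{cos} D. G. Corneil, S. Olariu, and L. Stewart. Asteroidal triple-free graphs. \emph{SIAM Journal on Discrete Mathematics}, 10(3):399--430, 1997.
\bibitem{dm} B. Dushnik and E. W. Miller. Partially ordered sets. \emph{American Journal of Mathematics}, 63(3):600--610, 1941.
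\bibitem{fhrv} M. R. Fellows, D. Hermelin, F. Rosamond, and S. Vialette. On the parameterized complexity of multiple-interval graph problems. \emph{Theoretical Computer Science}, 410(1):53--61, 2009.
\bibitem{gallai} T. Gallai. Transitiv orientierbare Graphen. \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:25--66, 1967. English translation by F. Maffray and M. Preissmann in \emph{Perfect Graphs}, Wiley, 2001.
\bibitem{hhjkv} P. Heggernes, P. van 't Hof, B. M. P. Jansen, S. Kratsch, and Y. Villanger. Parameterized complexity of vertex deletion into perfect graph classes. \emph{Theoretical Computer Science}, 511:172--180, 2013.
\bibitem{hv} P. van 't Hof and Y. Villanger. Proper interval vertex deletion. \emph{Algorithmica}, 65(4):845--867, 2013.
\bibitem{kohler} E. K\"ohler. \emph{Graphs without Asteroidal Triples}. PhD thesis, Technische Universit\"at Berlin, 1999.
\bibitem{ly} J. M. Lewis and M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. \emph{Journal of Computer and System Sciences}, 20(2):219--230, 1980.
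\bibitem{lund} C. Lund and M. Yannakakis. The approximation of maximum subgraph problems. In \emph{ICALP 1993}, LNCS 700, 40--51.
\bibitem{mr} D. Marx and I. Razgon. Constant ratio fixed-parameter approximation of the edge multicut problem. \emph{Information Processing Letters}, 109(20):1161--1166, 2009.
\bibitem{ple} A. Pnueli, A. Lempel, and S. Even. Transitive orientation of graphs and identification of permutation graphs. \emph{Canadian Journal of Mathematics}, 23(1):160--175, 1971.
\bibitem{isgci} H. N. de Ridder et al. \emph{Information System on Graph Classes and their Inclusions}. \texttt{www.graphclasses.org}.
\end{thebibliography}

\end{document}
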